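\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathrm{D}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\div}{\mathrm{div}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\weakstar}{\overset{*}{\rightharpoonup}}

\begin{document}

\title[$\infty$-eigenvalue problems beyond quadratic supremands]{Vectorial $\infty$-eigenvalue problems beyond quadratic supremands}
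\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35P30, 35J70, 49K20, 49J45}
\keywords{$\infty$-eigenvalue problem; Calculus of Variations in $L^\infty$; measure coefficients; tangential gradient; polyconvexity.}

\begin{abstract}
Let $\Om\Subset\R^n$, $f\in C^1(\R^{N\times n})$ and $g\in C^1(\R^N)$. We consider the minimisation of $\|f(\D u)\|_{L^\infty(\Om)}$ over $u\in W^{1,\infty}_0(\Om;\R^N)$ subject to $\|g(u)\|_{L^\infty(\Om)}=1$. For quadratic $f$, Katzourakis showed that a special minimiser solves
\[
-\div\big(\p f(\D u^\star)\mu\big)=\La\,\p g(u)\,\nu,
\]
where $\mu,\nu$ are measures and $\D u^\star$ is a limit of gradients of smooth approximations of $u$. We prove that every minimiser solves this system, on every bounded open set, as soon as the sublevel set $\{f\le\La\}$ is convex. A Young measure form of the system holds with no convexity at all. We also show that the pointwise form does not extend to quasiconvex $f$: for $n\ge2$ and $N\geq 11$ there is a polyconvex $2$-homogeneous $f$ for which no minimiser solves it, with $\Om$ a ball and $g=|\cdot|^2$.
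\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{section1}

Fix $n,N\in\mathbb N$ and a non-empty bounded open set $\Om\subseteq\R^n$. We write $W^{1,\infty}_0(\Om;\R^N)$ for the Lipschitz maps on $\R^n$ which vanish outside $\Om$. Given $f:\R^{N\times n}\to\R$ and $g:\R^N\to\R$, the generalised $\infty$-eigenvalue is
\begin{equation}\label{1.1}
\La:=\inf\Big\{\|f(\D v)\|_{L^\infty(\Om)}\ :\ v\in W^{1,\infty}_0(\Om;\R^N),\ \|g(v)\|_{L^\infty(\Om)}=1\Big\}.
\end{equation}
A map $u$ attaining this infimum is a \emph{minimiser}, and $\{g(u)=1\}$ is its \emph{contact set}. This paper is about the validity, for minimisers, of the system
\begin{equation}\label{1.2}
-\div\big(\p f(\D u)\,\mu\big)=\La\,\p g(u)\,\nu\quad\text{in }\Om,
\end{equation}
whose coefficients $\mu,\nu$ are non-negative measures. The measure $\mu$ may be singular, so the main difficulty is to give a meaning to $\D u$ in \eqref{1.2}.

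The scalar Euclidean problem goes back to Juutinen--Lindqvist--Manfredi \cite{JLM}, and divergence equations with measure coefficients in $L^\infty$ to Evans--Yu \cite{EY}. In the scalar Euclidean case \eqref{1.2} is known with the tangential gradient of Bouchitt\'e--Buttazzo--Seppecher \cite{BBS} in place of $\D u$. This is due to Champion--De Pascale--Jimenez \cite{CDJ} for limits of $p$-eigenfunctions, and to Bungert--Korolev \cite{BK} for all minimisers.

The vectorial problem \eqref{1.1} was introduced by Katzourakis \cite{K}. His assumptions are that, for some constants $C_1,\dots,C_8>0$, $\alpha>1$ and $\beta\le(\alpha-1)/\alpha$, and for all $X\ne0$ and $\eta\ne0$,
\begin{equation}\label{1.3}
\left\{
\begin{array}{ll}
(a)& \p\Om\text{ is Lipschitz},\ f,g\in C^1,\text{ and $f$ is Morrey quasiconvex},\smallskip\\
(b)& 0<C_1f(X)\le \p f(X):X\le C_2f(X),\smallskip\\
(c)& C_4|X|^\alpha-C_3\le f(X)\le C_5|X|^\alpha+C_6,\quad |\p f(X)|\le C_5f(X)^\beta+C_6,\smallskip\\
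(d)& 0<C_7g(\eta)\le\p g(\eta)\cdot\eta\le C_8g(\eta).
\end{array}\right.
\end{equation}
He obtains a minimiser $u_\infty$ as a limit of minimisers $u_p$ of the corresponding $L^p$ problems. These have eigenvalues $\La_p$ (see Section \ref{section3}) and define measures on $\Om$ by
\begin{equation}\label{1.4}
\mu_p:=\Big(\frac{f(\D u_p)}{\La_p}\Big)^{p-1}\frac{\mL^n}{\mL^n(\Om)},\qquad
\nu_p:=g(u_p)^{p-1}\frac{\mL^n}{\mL^n(\Om)},\qquad M_p:=\p f(\D u_p)\mu_p .
\end{equation}
By \cite[Theorem 1]{K}, the weak* limits satisfy $-\div M_\infty=\La\,\p g(u_\infty)\nu_\infty$. By \cite[Theorem 2]{K}, if \emph{$f$ is quadratic and $C_7=C_8$}, then $M_\infty=\p f(\D u^\star_\infty)\mu_\infty$. Here $\D u_\infty^\star$ is a $\mu_\infty$-a.e.\ limit of gradients of smooth approximations of $u_\infty$, and $f(\D u^\star_\infty)=\La$ holds $\mu_\infty$-a.e. The dependence of $M_\infty$ on $\D u_\infty$ for nonlinear $\p f$ is left open in \cite{K}.

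Later work has widened the setting. Clark--Katzourakis \cite{CK1} allow general constraints, and identify the limit measure for $f$ quadratic in the gradient. Problems of second and higher order are treated by Clark--Katzourakis \cite{CK2} and Chang--Katzourakis \cite{ChK}, whose main theorems give an equation for a tensor-valued limit measure. For Dirichlet problems, related equations are derived by Katzourakis--Moser \cite{KM} and Moser \cite{M}.

We now state our results. Our standing hypothesis, which follows from \eqref{1.3}, is
\begin{equation}\label{1.5}
\left\{
\begin{array}{l}
f,g\in C^1,\quad f(0)=g(0)=0,\quad f\text{ and }g\text{ tend to $\infty$ at infinity},\smallskip\\
\p f(X):X>0\ \text{ for }X\ne0,\qquad \p g(\eta)\cdot\eta>0\ \text{ for }\eta\ne0 .
\end{array}\right.
\end{equation}
We use two notions of solution. The first retains only a weak form of the conclusions of \cite[Theorem 2]{K}.

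\begin{definition}\label{def1}
Let $\mu$ be a finite measure on $\Om$ and $u$ a Lipschitz map. We call $V\in L^\infty(\mu)$ a \emph{$\mu$-gradient} of $u$ if there are $v_j\in C^1(\Om)$ with $v_j\to u$ locally uniformly and $\D v_j\weakstar V$ in $L^\infty(\mu)$.

A minimiser $u$ \emph{solves \eqref{1.2} pointwise} with coefficients $(\mu,\nu)$ if $\nu$ is a probability measure on the contact set and, for some $\mu$-gradient $V$ of $u$,
\[
f(V)=\La\quad\mu\text{-a.e.},\qquad -\div\big(\p f(V)\mu\big)=\La\,\p g(u)\nu\quad\text{in }\mathcal D'(\Om).
\]
\end{definition}

The second notion comes from testing formally with $\phi+\psi u$.

\begin{definition}\label{def2}
Let $u$ be a minimiser and $\nu$ a probability measure on its contact set. A \emph{multiplier} of $(u,\nu)$ is a finite measure $\gamma$ on $\overline\Om\times\{f=\La\}$ such that
\begin{equation}\label{1.6}
\int\p f(X):\big(\D\phi+\psi X+u\ot\D\psi\big)\,\d\gamma(x,X)=\La\int\p g(u)\cdot(\phi+\psi u)\,\d\nu
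\end{equation}
for all $\phi\in C^1_0(\overline\Om;\R^N)$ and $\psi\in C^1(\R^n)$. We denote its first marginal by $\mu$ and its disintegration into probability measures by $(\gamma_x)$, and we set
\[
M:=\Big(\int\p f(X)\,\d\gamma_x(X)\Big)\mu .
\]
\end{definition}

Let $\Gamma(u)\subseteq\overline\Om\times\R^{N\times n}$ be the support of the image of $\mL^n|_\Om$ under $x\mapsto(x,\D u(x))$. Our first result needs no convexity.

\begin{theorem}\label{theorem1}
Assume \eqref{1.5}.

\smallskip\noindent{\rm(A)} For every minimiser $u$ and every probability measure $\nu$ on its contact set, $(u,\nu)$ has a multiplier supported in $\Gamma(u)$.

\smallskip\noindent{\rm(B)} Every multiplier satisfies $\mu(\p\Om)=0$ and $-\div M=\La\,\p g(u)\nu$. For every $\mu$-gradient $V$ of $u$,
\begin{equation}\label{1.7}
\int\p f(X):\big(X-V(x)\big)\,\d\gamma_x(X)=0\quad\text{for $\mu$-a.e.\ }x.
\end{equation}

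\noindent{\rm(C)} If \eqref{1.3} holds, there are a minimiser $u_\infty$, a multiplier $\gamma$ of a pair $(u_\infty,\nu_\infty)$, and a sequence $p\to\infty$ along which $u_p\to u_\infty$ uniformly, $\nu_p\weakstar\nu_\infty$, and
\begin{equation}\label{1.8}
\int_\Om\Phi(x,\D u_p)\,\d\mu_p\longrightarrow\int\Phi\,\d\gamma
\end{equation}
for all $\Phi\in C(\overline\Om\times\R^{N\times n})$ with $|\Phi|\le C(1+f)$. In particular, $\mu_\infty=\mu$ and $M_\infty=M$.
\end{theorem}

The second result replaces the quadratic hypothesis by the convexity of one set.

\begin{theorem}\label{theorem2}
Assume \eqref{1.5} and that $K:=\{f\le\La\}$ is convex. Then minimisers exist. For every minimiser $u$ and every multiplier $\gamma$ of a pair $(u,\nu)$, the following hold.

\smallskip\noindent{\rm(A)} There are $v_j\in C^\infty_c(\Om;\R^N)$ with $f(\D v_j)\le\La$ and $v_j\to u$ uniformly, such that $\D v_j$ converges $(\mL^n+\mu)$-a.e.\ to a Borel version $\D u^\star$ of $\D u$. Moreover,
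\begin{equation}\label{1.9}
f(\D u^\star)=\La\quad\mu\text{-a.e.},\qquad M=\theta\,\p f(\D u^\star)\,\mu,
\end{equation}
with a Borel function $\theta$ bounded between two positive constants. Hence $u$ solves \eqref{1.2} pointwise with coefficients $(\theta\mu,\nu)$.

\smallskip\noindent{\rm(B)} Suppose that $f$ is convex or that $K$ is strictly convex. Then $\theta=1$. For any $v_j\in C^1(\Om;\R^N)$ with $v_j\to u$ locally uniformly and $\limsup_j\|f(\D v_j)\|_{L^\infty(\Om)}\le\La$, we have $\p f(\D v_j)\to\p f(\D u^\star)$ in $L^q(\mu)$ for all $q<\infty$.

\smallskip\noindent{\rm(C)} If $K$ is strictly convex, then $\gamma_x=\delta_{\D u^\star(x)}$ for $\mu$-a.e.\ $x$, and in {\rm(B)} we also have $\D v_j\to\D u^\star$ in $L^q(\mu)$.
\end{theorem}

By Theorem \ref{theorem1}(A), this applies to every minimiser, with $\nu$ prescribed at will on the contact set. By Theorem \ref{theorem1}(C), it gives
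\[
M_\infty=\p f(\D u_\infty^\star)\mu_\infty
\]
for all convex $f$ in the class \eqref{1.3}, with no relation between $C_7$ and $C_8$. When $n=1$ or $N=1$, quasiconvex functions are convex \cite{D}, so this formula then needs no hypothesis beyond \eqref{1.3}.

It is natural to expect that \eqref{1.3} alone suffices in all dimensions. Our third result shows that this is false.

\begin{theorem}\label{theorem3}
Let $n\ge2$ and $N\ge11$, let $\Om$ be the unit ball, and let $g=|\cdot|^2$. There is a polyconvex, positively $2$-homogeneous $f\in C^1(\R^{N\times n})$, positive away from the origin, such that minimisers of \eqref{1.1} exist, but none of them solves \eqref{1.2} pointwise, for any coefficients $(\mu,\nu)$.
\end{theorem}

These data satisfy \eqref{1.3} with $\alpha=C_1=C_2=C_7=C_8=2$ and $\beta=1/2$. Thus \cite[Theorem 2]{K} does not extend to the class \eqref{1.3}, however the minimiser and the measures are chosen. We have not decided whether it extends when $n\ge2$ and $2\le N\le10$.

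Some of our tools have close predecessors. Convex duality is the method of \cite{BK}. It was used earlier by Bouchitt\'e--Buttazzo \cite{BB} for vector-valued Monge--Kantorovich equations with a convex homogeneous energy and a given source, and Theorem \ref{theorem2} is in the spirit of their optimality conditions. The first step in the proof of Theorem \ref{theorem1}(A) is a case of the Danskin-type formula of \cite{K2}. The oscillating maps in the counterexample combine the spirals of Nash \cite{Na} with dyadic refinement as in Kohn--M\"uller \cite{KoM}.

Section \ref{section2} contains preliminary lemmas. The results of Section \ref{section3} prove Theorem \ref{theorem1}, and those of Section \ref{section4} prove Theorem \ref{theorem2}. Section \ref{section5} constructs the supremand of Theorem \ref{theorem3}, and Section \ref{section6} studies its minimisers.

\section{Preliminaries and discussion of hypotheses}\label{section2}

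Measures are non-negative and Radon, unless they are signed or vector-valued by definition. The space $C^1_0(\overline\Om;\R^N)$ consists of the maps in $W^{1,\infty}_0(\Om;\R^N)$ which are $C^1$ in $\Om$ and whose gradient extends continuously to $\overline\Om$. We put $d_\Om:=\dist(\cdot,\R^n\setminus\Om)$, so that $|u|\le Cd_\Om$ for each $u\in W^{1,\infty}_0(\Om;\R^N)$.

Under \eqref{1.5}, $f$ and $g$ are strictly increasing along rays from the origin. Hence the admissible class in \eqref{1.1} is non-empty. Also $\La>0$, since $v$ is uniformly small when $\|f(\D v)\|_{L^\infty(\Om)}$ is small. The set $K=\{f\le\La\}$ is compact, contains $0$ in its interior, and has the $C^1$ boundary $\{f=\La\}$. Finally, for $v\in W^{1,\infty}_0(\Om;\R^N)$,
\begin{equation}\label{2.1}
\|f(\D v)\|_{L^\infty(\Om)}<\La\quad\Longrightarrow\quad\|g(v)\|_{L^\infty(\Om)}<1,
\end{equation}
because otherwise $tv$ would be admissible for some $t\in(0,1]$, with energy below $\La$.

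\begin{remark}
The requirement in Definition \ref{def1} that $V$ be a $\mu$-gradient is what gives \eqref{1.2} its content. Let $n\ge2$ and let $u$ be any admissible map. Take a contact point $x_0$, and let $I$ be a shortest segment from $\p\Om$ to $x_0$, with unit direction $\tau$. Put $\xi=\p g(u(x_0))$. Then $-\div(\xi\ot\tau\,\mH^1|_I)=\xi\delta_{x_0}$. If $V_0$ maximises $\xi\ot\tau:X$ over $K$, then $\p f(V_0)$ is a positive multiple of $\xi\ot\tau$. So \eqref{1.2} holds after redefining $\D u$ as $V_0$ on the nullset $I$, whether or not $u$ is a minimiser.
\end{remark}

The classical logarithmic cut-off lets us dispense with boundary regularity.

\begin{lemma}\label{lemma-cut}
{\rm(i)} There are $\zeta_j\in C^\infty_c(\Om)$ with $0\le\zeta_j\le1$, $\zeta_j=1$ on $\{d_\Om\ge1/j\}$ and $d_\Om|\D\zeta_j|\le1/j$.

{\rm(ii)} If $K$ is convex, $u\in W^{1,\infty}_0(\Om;\R^N)$ and $\D u\in K$ a.e., there are $v_j\in C^\infty_c(\Om;\R^N)$ with $\D v_j\in K$ and $v_j\to u$ uniformly.
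\end{lemma}

\begin{proof}
(i) Let $\rho=e^{-2j}/(2j)$, and mollify $\min\{1,(2j)^{-1}\log_+(d_\Om/\rho)\}$ at radius $\rho/4$.

(ii) We have $\zeta_j\D u\in K$ and $|u\ot\D\zeta_j|\le C/j$. Since $K$ is convex and contains a ball about $0$, this gives $\D(\zeta_ju)\in(1+C'/j)K$ a.e. Mollify $(1+C'/j)^{-1}\zeta_ju$ at a sufficiently small radius.
\end{proof}

The next lemma records standard properties of fields whose divergence is a measure (compare \cite{BBS,CDJ}).

\begin{lemma}\label{lemma-pair}
Let $\mu$ be a finite measure on $\Om$ and $\sigma\in L^1(\mu;\R^n)$, and suppose that $\lambda:=-\div(\sigma\mu)$ is a finite signed measure in $\Om$. Let $V$ be a $\mu$-gradient of a scalar function $h\in W^{1,\infty}_0(\Om)$. Then:
\begin{enumerate}
\item[\rm(i)] up to $\mu$-nullsets, $\sigma\cdot V$ does not depend on the choice of $V$;
\item[\rm(ii)] $\int\sigma\cdot V\,\d\mu=\int h\,\d\lambda$;
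\item[\rm(iii)] $\sigma\mu$ has no atoms.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v_j$ be as in Definition \ref{def1} and let $\psi\in C^1_c(\Om)$. Testing with $\psi v_j$ and letting $j\to\infty$ gives
\[
\int\psi\,\sigma\cdot V\,\d\mu=\int\psi h\,\d\lambda-\int h\,\sigma\cdot\D\psi\,\d\mu .
\]
This proves (i). Taking $\psi=\zeta_j$ proves (ii), as $|h\D\zeta_j|\le C/j$. For (iii), test with $\rho\,\psi((x-x_0)/\rho)$, where $\psi\in C^1_c(\R^n)$. As $\rho\to0$ we obtain $\D\psi(0)\cdot(\sigma\mu)(\{x_0\})=0$, and $\D\psi(0)$ is arbitrary.
\end{proof}

\section{Multipliers in $L^\infty$ and convergence as $p\to\infty$}\label{section3}

We assume \eqref{1.5} and prove the three parts of Theorem \ref{theorem1} in order.

\begin{proposition}\label{prop-HB}
If $u$ is a minimiser and $\nu$ is a probability measure on its contact set, then $(u,\nu)$ has a multiplier supported in $\Gamma(u)$.
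\end{proposition}

\begin{proof}
The set $\Gamma(u)$ is compact, and the essential supremum of $\Phi(\cdot,\D u)$ equals $\max_{\Gamma(u)}\Phi$ for every continuous $\Phi$. Hence $S:=\Gamma(u)\cap\{f(X)=\La\}$ is compact and non-empty. For a pair $z=(\phi,\psi)$ as in Definition \ref{def2}, put
\[
h_z:=\phi+\psi u,\qquad H_z(x,X):=\D\phi(x)+\psi(x)X+u(x)\ot\D\psi(x),
\]
so that $\D h_z=H_z(\cdot,\D u)$ a.e. Put also
\[
T_z:=\p f(X):H_z\in C(S),\qquad \ell(z):=\La\int\p g(u)\cdot h_z\,\d\nu .
\]

We claim that $\max_ST_z<0$ implies $\ell(z)\le0$. Indeed, there is $c>0$ such that $\p f(X):H_z\le-c$ on a neighbourhood of $S$ in $\Gamma(u)$, and $f\le\La-c$ on the rest of $\Gamma(u)$. Therefore $\|f(\D u+t\D h_z)\|_{L^\infty(\Om)}<\La$ for small $t>0$. By \eqref{2.1}, $g(u+th_z)<1$ everywhere. So $\p g(u)\cdot h_z\le0$ on the contact set, and the claim follows.

For $z_0=(0,1)$ we have $T_{z_0}>0$ on $S$ and $\ell(z_0)>0$. Applying the claim to $z-mz_0$, for all $m>\max_S(T_z/T_{z_0})$, we get
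\[
\ell(z)\le\ell(z_0)\max_S\,(T_z/T_{z_0}).
\]
Thus $T_z\mapsto\ell(z)$ is a well-defined linear functional on a subspace of $C(S)$, dominated by the sublinear functional $T\mapsto\ell(z_0)\max_S(T/T_{z_0})$. By the Hahn--Banach theorem it has a dominated extension to $C(S)$. This extension is non-positive on non-positive functions, so it is given by a measure $\gamma$ on $S$, which satisfies \eqref{1.6}.
\end{proof}

\begin{lemma}\label{lemma-mult}
Every multiplier has the properties in Theorem \ref{theorem1}{\rm(B)}.
\end{lemma}

\begin{proof}
The equation for $M$ is \eqref{1.6} with $\psi=0$. Next take $\phi=0$ and $\psi=1-\zeta_j$. The right-hand side of \eqref{1.6} vanishes for large $j$, since the contact set is compact in $\Om$. Also $|u\ot\D\psi|\le C/j$. In the limit,
\[
\int_{\p\Om\times\{f=\La\}}\p f(X):X\,\d\gamma=0 .
\]
The integrand is positive, so $\mu(\p\Om)=0$.

Finally, let $v_j$ and $V$ be as in Definition \ref{def1}, and let $\psi\in C^1_c(\Om)$. With $\phi=-\psi v_j$, \eqref{1.6} reads
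\[
\int\p f(X):\big(\psi(X-\D v_j)+(u-v_j)\ot\D\psi\big)\,\d\gamma=\La\int\psi\,\p g(u)\cdot(u-v_j)\,\d\nu .
\]
Letting $j\to\infty$ gives $\int\psi\,\p f(X):(X-V)\,\d\gamma=0$. As $\psi$ is arbitrary, \eqref{1.7} follows.
\end{proof}

For the rest of this section we assume \eqref{1.3}, and $\|\cdot\|_p$ denotes the $L^p$ norm for the normalised Lebesgue measure on $\Om$. We use the following facts from \cite[Lemmas 6--8 and 10, and Proposition 9 with its proof]{K}. For $p>n/\alpha$, the minimum
\[
L_p:=\min\big\{\|f(\D v)\|_p\ :\ v\in W^{1,\alpha p}_0(\Om;\R^N),\ \|g(v)\|_p=1\big\}
\]
is attained at some $u_p$. There is $\La_p>0$ with $C_1/C_8\le(\La_p/L_p)^p\le C_2/C_7$ such that
\begin{equation}\label{3.1}
\int\p f(\D u_p):\D h\,\d\mu_p=\La_p\int\p g(u_p)\cdot h\,\d\nu_p\quad\text{for all }h\in W^{1,\alpha p}_0(\Om;\R^N).
\end{equation}
Every sequence $p\to\infty$ has a subsequence along which $L_p,\La_p\to\La$, the maps $u_p$ converge uniformly to a minimiser $u_\infty$, and $\nu_p$ converges weakly* to a probability measure $\nu_\infty$ on its contact set. In particular, $L_p\to\La$ and $\|g(u_p)\|_\infty\to1$ as $p\to\infty$.

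The new point is that $\mu_p$ does not charge values of $f$ above $\La$ in the limit.

\begin{lemma}\label{lemma-conc}
There is a sequence $p\to\infty$ along which $\int|f(\D u_p)-\La|\,\d\mu_p\to0$.
\end{lemma}

\begin{proof}
We take $p$ to be an integer. Let $a_p:=\|f(\D u_p)\|_{p-1}^{p-1}$, so that $a_p\le L_p^{p-1}$. From $\|g(u_p)\|_p=1$ we get
\[
\|g(u_p)\|_\infty^{-1}\le\|g(u_p)\|_{p-1}^{p-1}\le1 .
\]
Choose $t_p\ge1$ with $\|g(t_pu_p)\|_{p-1}=1$. For $t\ge1$, \eqref{1.3} gives $g(t\eta)\ge t^{C_7}g(\eta)$ and $f(tX)\le t^{C_2}f(X)$. The first inequality yields $t_p^{C_7(p-1)}\le\|g(u_p)\|_\infty$, so $t_p^{p-1}\to1$. The second, with $t_pu_p$ as a competitor for $L_{p-1}$, yields
\[
L_{p-1}^{p-1}\le(1+o(1))\,a_p .
\]
Since $\log L_p$ converges and the harmonic series diverges, $\liminf_p\,(p-1)\log(L_p/L_{p-1})\le0$. Along a suitable sequence, therefore, $a_p/L_p^{p-1}\to1$. As $(L_p/\La_p)^{p-1}$ is bounded, so is $\mu_p(\Om)$, and
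\[
\int\big(f(\D u_p)-\La\big)\,\d\mu_p=\Big(\frac{L_p}{\La_p}\Big)^{p-1}\Big(L_p-\La\frac{a_p}{L_p^{p-1}}\Big)\longrightarrow0 .
\]
On the other hand, for $0<\e<\La$,
\[
\int\big(\La-f(\D u_p)\big)_+\,\d\mu_p\le\e\,\mu_p(\Om)+\La\Big(\frac{\La-\e}{\La_p}\Big)^{p-1}.
\]
So the negative part of $f(\D u_p)-\La$ tends to zero in the mean as well.
\end{proof}

\begin{proposition}\label{prop-limit}
Theorem \ref{theorem1}{\rm(C)} holds along a subsequence of this sequence.
\end{proposition}

\begin{proof}
Let $\gamma_p$ be the image of $\mu_p$ under $x\mapsto(x,\D u_p(x))$. These measures have bounded mass, and by Lemma \ref{lemma-conc} the integral of $1+f$ over $\{|f-\La|>\e\}$ with respect to $\gamma_p$ tends to zero for each $\e>0$. Since $f$ is coercive, a subsequence converges in the sense of \eqref{1.8} to a measure $\gamma$ on $\overline\Om\times\{f=\La\}$. We may assume that $u_p$ and $\nu_p$ converge too. By \eqref{1.3}, both $|\p f(X)|$ and $\p f(X):X$ are bounded by $C(1+f(X))$. Hence we can pass to the limit in \eqref{3.1} with $h=\phi+\psi u_p$, which gives \eqref{1.6}.
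\end{proof}

\section{The divergence PDE system for convex sublevel sets}\label{section4}

In this section \eqref{1.5} holds and $K$ is convex. Minimisers exist: a minimising sequence is equi-Lipschitz, the constraint passes to uniform limits, and the gradients approach the closed convex set $K$ uniformly.

\begin{lemma}\label{lemma-face}
Let $X\in\p K$ and $Y\in K$. Then $\p f(X):(X-Y)\ge0$. If equality holds, then $f(Y)=\La$ and $\p f(Y)$ is a positive multiple of $\p f(X)$. In that case $\p f(Y)=\p f(X)$ if $f$ is convex, and $Y=X$ if $K$ is strictly convex.
\end{lemma}

\begin{proof}
The matrix $\p f(X)$ is an outer normal of $K$ at $X$. Equality means that $Y$ lies on the same supporting hyperplane. So $Y\in\p K$, and since $\p K$ is $C^1$ the two normals have the same direction. If $K$ is strictly convex, this hyperplane meets $K$ only at $X$. If $f$ is convex, then $Z\mapsto f(Z)-\p f(X):Z$ is minimised at $X$ and takes the same value at $Y$, so its derivative vanishes at $Y$.
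\end{proof}

\begin{proposition}\label{prop-convex}
Every multiplier has the properties {\rm(A)--(C)} of Theorem \ref{theorem2}.
\end{proposition}

\begin{proof}
Take the sequence of Lemma \ref{lemma-cut}(ii). Its gradients are bounded in $L^2(\mL^n|_\Om+\mu)$. By Mazur's lemma, after passing to convex combinations of its tails and to a subsequence, we may assume that $\D v_j$ converges $(\mL^n+\mu)$-a.e. Convex combinations preserve the inclusion $\D v_j\in K$. Let $\D u^\star$ be the limit where it exists, and $0$ elsewhere. Then $\D u^\star$ is a $K$-valued $\mu$-gradient of $u$, and it equals $\D u$ $\mL^n$-a.e.

By \eqref{1.7} and Lemma \ref{lemma-face},
\[
\p f(X):\big(X-\D u^\star(x)\big)=0\quad\text{for $\gamma$-a.e.\ }(x,X).
\]
The same lemma then gives \eqref{1.9}, with
\[
\theta(x)=\frac{1}{|\p f(\D u^\star(x))|}\int|\p f(X)|\,\d\gamma_x(X).
\]
This function is bounded between positive constants, because $|\p f|$ is so on $\p K$. The lemma also gives $\theta=1$ under either hypothesis of (B), and $\gamma_x=\delta_{\D u^\star(x)}$ in (C).

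Now let $v_j$ be any sequence as in (B), and put $e_j(x,X):=\p f(X):(X-\D v_j(x))$. Every weak* limit point of $\D v_j$ in $L^\infty(\mu)$ is a $\mu$-gradient of $u$, so $\int e_j\,\d\gamma\to0$ by \eqref{1.7}. Since $\dist(\D v_j,K)\to0$ uniformly, $e_j\ge-o(1)$. Hence $e_j\to0$ in $L^1(\gamma)$, and every subsequence has a further one along which $e_j\to0$ $\gamma$-a.e. Along it, for $\gamma$-a.e.\ $(x,X)$, each cluster point $Y$ of $\D v_j(x)$ gives equality in Lemma \ref{lemma-face}. Thus $\p f(Y)=\p f(X)=\p f(\D u^\star(x))$, and $Y=\D u^\star(x)$ if $K$ is strictly convex. Dominated convergence completes the proof.
\end{proof}

\begin{remark}
If $C_1=C_2$ and $C_7=C_8$, then \eqref{1.6} with $\phi=0$ and $\psi=1$ gives $\mu(\Om)=C_8/C_1$, which is the mass found in \cite[Theorem 2]{K}.
\end{remark}

\begin{remark}
Let $T_\mu$ be the smallest measurable field of subspaces of $\R^n$ containing, $\mu$-a.e., all fields $\sigma$ as in Lemma \ref{lemma-pair}. The tangential gradient of \cite{BBS,CDJ} is the projection onto $T_\mu$ of any $\mu$-gradient. If $f=|\cdot|^2$, the rows of $\D u^\star=\frac12\p f(\D u^\star)$ are themselves such fields. So $\D u^\star$ is the tangential gradient, which answers the question in \cite[Remark 2.4]{BK}.
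\end{remark}

\section{Construction of a polyconvex supremand}\label{section5}

From now on $\Om$ is the unit ball, $n\ge2$ and $N\ge11$. The supremand has a convex part and a non-convex part. The convex part forces certain components $w$ of every minimiser to vanish on the $x_1$-axis, and forces another component $v$ to vary along it. The non-convex part lets $v$ vary near the axis only where a sum of Jacobians of $w$ is positive. A Lipschitz map can meet both demands by oscillating. A single matrix $V(x)$ at a point of the axis cannot.

We split maps and matrices as
\[
u=(u^0,u^1,v,w^+,w^-),\qquad X=(P,Q,R),\qquad R=(A,W^+,W^-).
\]
Here $u^0,u^1,v$ are scalar, $w^+$ takes values in $\C^2\times\R^{N-11}$, and $w^-$ in $\C^2$. The rows $P,Q,A\in\R^n$ correspond to $u^0,u^1,v$, and the blocks $W^\pm$ to $w^\pm$. For $y\in\R^n$ we write $y'=(y_2,\dots,y_n)$. If $Z^1,\dots,Z^4\in\C^n$ are the four complex rows of $(W^+,W^-)$, we set
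\[
\omega(X):=\sum_{k=1}^4\mathrm{Im}\big(\overline{Z^k_2}\,Z^k_1\big).
\]
This is a sum of $2\times2$ minors of $X$, and $|\omega(X)|\le|W^+|^2+|W^-|^2$.

Let $\e,\delta\in(0,1/8]$. For $s\in\R$ and $|Y|<1$ put
\[
\Theta(s,Y):=s_+^2\,\frac{|Y|^{4/3}}{1-|Y|^{4/3}} .
\]
On the convex set $\mO:=\{|P|<2,\ |Q|<2,\ |R|<1/2\}$ define the $C^1$ functions
\begin{align*}
G(P,Q)&:=|P|^2+|Q|^{4/3}+\e|P'|^2\,P\cdot Q,\\
\Pi(X)&:=\tfrac16\Big[\Theta(P_2,W^+)+\Theta(-P_2,W^-)+\Theta\big(P_2-\tfrac12,A-\delta P\big)\Big]+64\big(|R|-\tfrac18\big)_+^2,
\end{align*}
and let $F:=G+\Pi$ and $\mK:=\{X\in\mO:F(X)\le1\}$.

\begin{lemma}\label{lemma-body}
If $\e$ is small enough, independently of $\delta$, then $F$ is convex and $\mK$ is a compact convex set with $C^1$ boundary $\{F=1\}$ and with $0$ in its interior. For all $X\in\mK$ and all unit vectors $\tau\in\R^n$,
\begin{gather}
P_1^2+\tfrac12|P'|^2+|Q|^{4/3}\le1,\qquad |R|\le\tfrac14,\label{5.1}\\
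2\tau\cdot P+\e|\tau'|^2\,\tau\cdot Q+E_\tau(X)\le2,\label{5.2}
\end{gather}
where $E_\tau(X):=\frac34|P-\tau|^2+\frac1{10}|Q|^2+\Pi(X)\ge0$.
\end{lemma}

\begin{proof}
For $0<|Q|<2$, the Hessian of $|Q|^{4/3}$ is at least $\frac49\,2^{-2/3}>\frac14$. So $|Q|^{4/3}-\frac18|Q|^2$ is convex on $\{|Q|<2\}$. The last term of $G$ is $\e$ times a polynomial. Hence, for small $\e$,
\begin{equation}\label{5.3}
G-\tfrac34|P|^2-\tfrac1{10}|Q|^2\quad\text{is convex on }\mO .
\end{equation}
Next,
\[
\Theta(s,Y)+s^2=\frac{s_+^2}{1-|Y|^{4/3}}+s_-^2
\]
is convex, because $s_+^2/t$ is jointly convex and non-increasing in $t>0$, while $1-|Y|^{4/3}$ is concave. Therefore $\Pi+\frac12P_2^2$ is convex. Together with \eqref{5.3}, this shows that $F$ is convex.

On $\mO$ we have $\e|P\cdot Q|\le\frac12$, so $G\ge P_1^2+\frac12|P'|^2+|Q|^{4/3}$. As $\Pi\ge64(|R|-\frac18)_+^2$, we obtain \eqref{5.1}, and $\mK$ is a compact subset of $\mO$. Since $F(0)=0$, convexity gives $\p F(X):X\ge1$ on $\{F=1\}$. So this set is the boundary of $\mK$ and is $C^1$.

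Finally, $G(\tau,0)=1$ and $\p G(\tau,0)=(2\tau,\e|\tau'|^2\tau)$. By \eqref{5.3},
\[
G(P,Q)\ge1+2\tau\cdot(P-\tau)+\e|\tau'|^2\tau\cdot Q+\tfrac34|P-\tau|^2+\tfrac1{10}|Q|^2 .
\]
Combining this with $G+\Pi\le1$ gives \eqref{5.2}.
\end{proof}

We fix such an $\e$. Let $f_1$ be the square of the Minkowski functional of $\mK$. It is convex, $C^1$ and positively $2$-homogeneous. For $X\neq0$, $\p f_1(X)$ is a positive multiple of $\p F(X/\sqrt{f_1(X)})$. Define
\begin{equation}\label{5.4}
f_2(X):=P_1^2+A_1^2-\omega(X),\qquad
f:=\max_{0\le\lambda\le1}\Big\{\lambda f_1+\frac{1-\lambda^2}{2}f_2\Big\}.
\end{equation}

\begin{lemma}\label{lemma-f}
The function $f$ is polyconvex, $C^1$ and positively $2$-homogeneous. We have $f\ge f_1$, with equality wherever $f_2\le f_1$. For $X\ne0$,
\begin{equation}\label{5.5}
\p f=\lambda\,\p f_1+\frac{1-\lambda^2}{2}\,\p f_2,\qquad\text{where }\lambda=\frac{f_1}{\max\{f_1,f_2\}}\in(0,1].
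\end{equation}
\end{lemma}

\begin{proof}
Each expression in braces in \eqref{5.4} is a convex function of $(X,\omega(X))$, so $f$ is polyconvex. For $X\ne0$ the maximum is attained at the value of $\lambda$ in \eqref{5.5}. Thus $f=f_1$ where $f_2\le f_1$, and $f=(f_1^2+f_2^2)/(2f_2)$ where $f_2\ge f_1$. Differentiating gives \eqref{5.5}, which is continuous across $\{f_1=f_2\}$. Homogeneity gives $C^1$ regularity at the origin.
\end{proof}

We now construct a map which will turn out to be a minimiser.

\begin{lemma}\label{lemma-model}
If $\delta$ is small enough, there is $u\in W^{1,\infty}_0(\Om;\R^N)$ with $f(\D u)=1$ a.e.\ in $\Om$ and $u(0)=\eta_*:=(1,0,\delta,0,0)$.
\end{lemma}

\begin{proof}
Here $C$ denotes constants independent of $\delta$. Choose $\varphi\in C^\infty_c((1/2,2))$ with $\sum_{k\in\mathbb Z}\varphi(2^kt)^2=1$ for $t>0$. Define $\Xi=(\Xi_0,\Xi_1):\R^2\to\C^2$ by $\Xi(s,t)=0$ for $t\le0$, and
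\[
\Xi_j(s,t):=\sum_{k\equiv j\ (\mathrm{mod}\ 2)}2^{-k/2}\,t^{1/2}\,\varphi(2^kt)\,e^{i2^ks}\qquad\text{for }t>0 .
\]
The terms of each sum have disjoint supports, on which $\frac12<2^kt<2$. Hence $|\Xi|\le C|t|$ and $|\D\Xi|\le C$, so $\Xi$ is Lipschitz.

Choose $\chi_1\in C_c^\infty((-\frac{15}{16},\frac{15}{16}))$ equal to $1$ on $[-\frac78,\frac78]$, and $\chi\in C^\infty_c((-1,1))$ equal to $1$ on $[0,\frac{31}{32}]$. In $\Om$, let
\[
u^0:=1-|x|,\qquad u^1:=0,\qquad v:=\delta(1-|x|)\chi_1(x_1).
\]
Then $|\D v|\le c_1\delta$, with $c_1$ independent of $\delta$. With $b:=\sqrt2\,c_1\delta\,\chi(|x|)$, let
\[
w^+:=\big(b\,\Xi(x_1,x_2),0\big),\qquad w^-:=b\,\overline{\Xi(x_1,-x_2)} .
\]
Clearly $u(0)=\eta_*$. We write $\D u=(P,Q,R)$.

\emph{Step 1: $f_1(\D u)=1$.} We have $P=-x/|x|$ and $Q=0$, so $G=1$. Where $P_2>0$ we have $x_2<0$ and $W^+=0$. Likewise $W^-=0$ where $P_2<0$. Where $P_2>\frac12$ we have $|x_1|<\frac{\sqrt3}2<\frac78$, so $A=\delta P$. Finally $|R|\le C\delta\le\frac18$ for small $\delta$. Thus $\Pi(\D u)=0$ and $F(\D u)=1$ a.e.

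\emph{Step 2: $f_2(\D u)\le1$.} If $z=\rho(x)e^{imx_1}$ with $\rho$ and $m$ real, then $\mathrm{Im}(\overline{\p_2z}\,\p_1z)=\frac m2\,\p_2(\rho^2)$. We apply this to each term of $w^\pm$, with $m=\pm2^k$ and $\rho^2=2^{-k}b^2|x_2|\varphi(2^k|x_2|)^2$. Summing over $k$, we find on both sides of $\{x_2=0\}$ that
\[
\omega(\D u)=\tfrac12\,\p_2\big(b^2x_2\big)=c_1^2\delta^2\Big(\chi^2+2\chi\chi'\frac{x_2^2}{|x|}\Big).
\]
If $|x|\le\frac{31}{32}$, then $\omega(\D u)=c_1^2\delta^2\ge A_1^2$. If $|x|>\frac{31}{32}$, then $-\omega(\D u)\le C\delta^2|x'|^2$. In this second case either $|x_1|\ge\frac{15}{16}$ and $A_1=0$, or $|x'|^2>\frac1{20}$ and $A_1^2\le20c_1^2\delta^2|x'|^2$. So in all cases $A_1^2-\omega(\D u)\le C\delta^2|x'|^2$. Since $P_1^2\le1-|x'|^2$, we get $f_2(\D u)\le1$ for small $\delta$.

By Lemma \ref{lemma-f}, $f(\D u)=f_1(\D u)=1$ a.e.
\end{proof}

We fix such a $\delta$. This completes the definition of $f$.

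\section{Failure of the pointwise PDE system}\label{section6}

For $\kappa>0$ consider the positive definite quadratic form
\[
g(\eta):=(\eta^0)^2+\kappa\Big(|\eta^1|^2+|\eta^v-\delta\eta^0|^2+|\eta^+|^2+|\eta^-|^2\Big),\qquad\eta=(\eta^0,\eta^1,\eta^v,\eta^+,\eta^-).
\]
It suffices to prove Theorem \ref{theorem3} for this $g$ and one value of $\kappa$. Indeed, write $g(\eta)=|L\eta|^2$ with $L$ invertible. Replacing $u$ by $Lu$ and $f$ by $f(L^{-1}\,\cdot)$ makes $g$ Euclidean, and it preserves the properties of $f$, the minimisers and the pointwise solutions.

We also note the symmetry $u\mapsto\tilde u$, where $\tilde u(x):=-u(-x)$. Since $\D\tilde u(x)=\D u(-x)$ and $g$ is even, it preserves minimisers. It preserves pointwise solutions as well, once $\mu,\nu,V$ are reflected.

\begin{lemma}\label{lemma-rigid}
If $\kappa$ is small enough, then every $u\in W^{1,\infty}_0(\Om;\R^N)$ with $\D u\in\mK$ a.e.\ satisfies $g(u)\le1$. If $g(u(x))=1$ and $u^0(x)\ge0$ at some point $x$, then $x=0$, $u(0)=\eta_*$, and
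\begin{equation}\label{6.1}
u^0=1-|\cdot|\ \text{ and }\ u^1=0\ \text{ in }\Om,\qquad w^+=0\ \text{ and }\ w^-=0\ \text{ on }\{x_2=0\}.
\end{equation}
\end{lemma}

\begin{proof}
Constants $C$ are now independent of $u$, $x$ and $\kappa$. Since $\mK$ is compact, convex and contains $0$, mollification shows that for any $x,y\in\overline\Om$,
\begin{equation}\label{6.2}
u(x)-u(y)=X(x-y)\quad\text{for some }X\in\mK .
\end{equation}
Fix $x\in\Om$. By the symmetry we may assume that $u^0(x)\ge0$. Put $d:=1-u^0(x)$.

\emph{Step 1: estimates for $u^1(x)$ and $x$.} There is $y\in\p\Om$ with $x-y$ parallel to $e_1$ and $|x-y|\le1$. By \eqref{6.2} and \eqref{5.1}, $u^0(x)^2+|u^1(x)|^{4/3}\le1$. So $0\le d\le1$ and $|u^1(x)|\le Cd^{3/4}$. If $x\ne0$, apply \eqref{6.2} with $y=x/|x|$, and \eqref{5.2} with $\tau=-y$. This gives
\[
2u^0(x)+\e|\tau'|^2u^1(x)\le2(1-|x|).
\]
Hence $|x|\le Cd^{3/4}$. As $u$ has Lipschitz constant at most $C$,
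\begin{equation}\label{6.3}
|x|+|u(x)-u(0)|+|1-u^0(0)|+|u^1(0)|\le Cd^{3/4}.
\end{equation}

\emph{Step 2: estimates for the other components.} For a.e.\ unit vector $\tau$ we have $u(0)=\int_0^1\D u(-r\tau)\tau\,\d r$. Integrating \eqref{5.2} along this radius and using \eqref{6.3},
\begin{equation}\label{6.4}
\int_0^1E_\tau\big(\D u(-r\tau)\big)\,\d r\le2\big(1-u^0(0)\big)-\e|\tau'|^2u^1(0)\le Cd^{3/4}.
\end{equation}
Suppose that $\tau_2>\frac34$ and $X\in\mK$. If $|P-\tau|\le\frac18$, then $P_2\ge\frac58$. Otherwise $E_\tau(X)\ge\frac3{256}$. In both cases
\[
|W^+|^{4/3}+|A-\delta P|^{4/3}\le CE_\tau(X).
\]
Similarly $|W^-|^{4/3}\le CE_\tau(X)$ if $\tau_2<-\frac34$. By \eqref{6.4} and Jensen's inequality,
\[
|w^+(0)|+|w^-(0)|+|v(0)-\delta u^0(0)|\le Cd^{9/16}.
\]
By \eqref{6.3}, the same bound holds at $x$. Consequently, for small $\kappa$,
\[
g(u(x))\le(1-d)^2+C\kappa\,d^{9/8}\le1-d/2 .
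\]

\emph{Step 3: the case of equality.} If $g(u(x))=1$, then $d=0$. The estimates above give $x=0$ and $u(0)=\eta_*$. By \eqref{6.4}, for a.e.\ $y\in\Om$ we have
\[
\D u^0(y)=-y/|y|,\qquad\D u^1(y)=0,\qquad\Pi(\D u(y))=0 .
\]
The last identity forces $\D w^+=0$ a.e.\ in the half-ball $\{y_2<0\}$, and $\D w^-=0$ a.e.\ in the half-ball $\{y_2>0\}$. Now \eqref{6.1} follows from the boundary condition and continuity.
\end{proof}

We fix such a $\kappa$. Since $f\ge f_1$ and both $f$ and $g$ are $2$-homogeneous, Lemma \ref{lemma-rigid} gives $\La\ge1$. The map of Lemma \ref{lemma-model} is admissible, because $g(\eta_*)=1$. Hence $\La=1$ and minimisers exist. Every minimiser has $\D u\in\mK$ a.e., so its contact set is $\{0\}$. The next result completes the proof of Theorem \ref{theorem3}.

\begin{proposition}\label{prop-fail}
No minimiser solves \eqref{1.2} pointwise.
\end{proposition}

\begin{proof}
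Suppose that $u$ does, with coefficients $(\mu,\nu)$ and $\mu$-gradient $V=(P,Q,R)$. By the symmetry we may assume that $u(0)=\eta_*$ and that \eqref{6.1} holds. We have $\nu=\delta_0$ and $\p g(\eta_*)=(2,0,0,0,0)$. So the system reads
\begin{equation}\label{6.5}
-\div\big(\p_Pf(V)\mu\big)=2\delta_0,\qquad\div\big(\p_Qf(V)\mu\big)=0,\qquad\div\big(\p_Rf(V)\mu\big)=0,
\end{equation}
and Lemma \ref{lemma-pair} applies to each row of $\p f(V)$. As $f(V)=1$, we have $\p f(V)\ne0$, so $\mu(\{0\})=0$ by Lemma \ref{lemma-pair}(iii). Put $\tau(x):=-x/|x|$.

\emph{Step 1: a second $\mu$-gradient.} Let $\bar V$ be a weak* limit point in $L^\infty(\mu)$ of the gradients of the standard mollifications of $u$. It is a $\mu$-gradient with values in $\mK$. By \eqref{6.1}, its first two rows are $\tau$ and $0$. Since $G(\tau,0)=1$, we get $\Pi(\bar V)=0$. As $\Pi\ge0$, also $\p\Pi(\bar V)=0$. Thus
\[
\p F(\bar V)=\big(2\tau,\ \e|\tau'|^2\tau,\ 0\big).
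\]
By Lemma \ref{lemma-pair}(i), $\p f(V):(V-\bar V)=0$ holds $\mu$-a.e.

\emph{Step 2: the set $D_0:=\{f_2(V)\le f_1(V)\}$.} Here $f_1(V)=f(V)=1$, and by \eqref{5.5} the matrix $\p f(V)=\p f_1(V)$ is an outer normal of $\mK$ at $V$. By Step 1, $\bar V$ lies on the same supporting hyperplane. Since $\p\mK$ is $C^1$, there is a function $\theta>0$ with
\begin{equation}\label{6.6}
\p f(V)=\theta\,\big(2\tau,\ \e|\tau'|^2\tau,\ 0\big)\qquad\mu\text{-a.e.\ on }D_0 .
\end{equation}
In particular, $\p_Rf(V):R=0$ there.

\emph{Step 3: the set $D_1:=\{f_2(V)>f_1(V)\}$ is $\mu$-null.} On $D_1$, let $\hat V=(\hat P,\hat Q,\hat R):=V/\sqrt{f_1(V)}\in\p\mK$. Then $f_2(\hat V)>1$, so
\[
\hat P_1^2>1-|\hat R|^2\ge\tfrac{15}{16}.
\]
By \eqref{5.1}, $|\hat P'|^2<\frac18$, and so $\hat P_2<\frac12$. The third $\Theta$-term of $\Pi$ therefore vanishes near $\hat V$. The other terms of $\Pi$ are non-decreasing under dilations of $R$, so $\p_RF(\hat V):\hat R\ge0$. Also
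\[
\p_Rf_2(\hat V):\hat R=2\big(f_2(\hat V)-\hat P_1^2\big)>0 .
\]
On $D_1$ we have $\lambda<1$ in \eqref{5.5}, so $\p_Rf(V):R>0$ there. On the other hand, the last equation of \eqref{6.5} and Lemma \ref{lemma-pair}(ii) give $\int\p_Rf(V):R\,\d\mu=0$. With Step 2, this shows that $\mu(D_1)=0$.

\emph{Step 4: $\mu$ is carried by the $x_1$-axis.} Now \eqref{6.6} holds $\mu$-a.e. Apply Lemma \ref{lemma-pair}(ii) to the divergence-free row $\p_Qf(V)$ and to $h=u^0$, which has the $\mu$-gradient $\tau$. We obtain $\int\theta|\tau'|^2\,\d\mu=0$. So $\mu$ is carried by the two segments $I^\pm:=\{\pm te_1:0<t<1\}$.

\emph{Step 5: the contradiction.} On $I^\pm$ we have $\tau=\mp e_1$. By \eqref{6.6} and the first equation of \eqref{6.5}, $\theta\mu$ is a constant multiple of $\mH^1$ on each segment, and the two constants are not both zero. Let $I$ be a segment on which the constant is positive. On $I$ the measures $\mu$ and $\mH^1$ are mutually absolutely continuous. So the sequence in Definition \ref{def1} satisfies $\D v_j\weakstar V$ in $L^\infty(\mH^1|_I)$, and therefore
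\[
V(te_1)\,e_1=\frac{\d}{\d t}u(te_1)\quad\text{a.e.\ on }I .
\]
By \eqref{6.1}, this gives $P_1^2=1$ and $W^\pm e_1=0$, whence $\omega(V)=0$. Using Step 3,
\[
1+\Big(\frac{\d}{\d t}v(te_1)\Big)^2=f_2(V)\le f_1(V)=1\quad\text{a.e.\ on }I .
\]
So $v$ is constant on $I$. This is impossible, because $v(0)=\delta>0$ and $v=0$ on $\p\Om$.
\end{proof}

\end{document}
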